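\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\conn}{\leftrightarrow}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Cov}{Cov}

\title{The critical probability for independent sets in percolated bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a $d$-regular bipartite graph, and let $G_p$ keep each edge independently with probability $p$. We show that, as $d\to\infty$, a uniformly random independent set of $G_p$ has a continuous phase transition at $p=c_*/d$, where the constant $c_*$ does not depend on $G$. Up to this point the set has the same local density on the two sides of the bipartition, and beyond it the local densities differ. On the hypercube, and on other Cartesian powers, one side then dominates globally, and that side is determined by $G_p$. This answers a question of Geisler, Kang, Sarantis, and Wdowinski with the sharp constant. We identify $c_*$ by proving that the hard-core model on the Poisson Galton--Watson tree has a single uniqueness threshold. The results hold at every fugacity $\lam\le1$.

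\medskip\noindent\textbf{Keywords.} independent sets, hard-core model, percolation, phase transition
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and background}
A set of vertices of a graph $H$ is \emph{independent} if it spans no edge. The \emph{hard-core model} on $H$ with fugacity $\lam>0$ is the probability measure on independent sets given by
\[
\mu_H(I)=\frac{\lam^{|I|}}{Z_H},\qquad Z_H=\sum_{I\text{ independent}}\lam^{|I|}.
\]
For $\lam=1$ it is uniform, and $Z_H$ counts the independent sets.

On a regular bipartite graph, the basic structural question is whether a typical sample prefers one side. For the hypercube $Q^d$, Korshunov and Sapozhenko \cite{KS83} showed that almost every independent set lies almost entirely in one side. Kahn \cite{Kahn} and Galvin \cite{Galvin} proved such statements for fugacities tending to zero, and Jenssen and Perkins \cite{JP} obtained full asymptotic expansions. Jenssen, Malekshahian, and Park \cite{JMP} reached $\lam=\tilde\Omega(d^{-1/2})$. Recently, Hadas and Peled \cite{HP} established long-range order for $\lam\ge C\log d/d$.

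Instead of lowering the fugacity, one may count all independent sets equally and thin out the graph. The \emph{percolated graph} $G_p$ keeps each edge of $G$ independently with probability $p$. Kronenberg and Spinka \cite{KrSp} computed the expected number of independent sets of $Q^d_p$, and Chowdhury, Ganguly, and Winstein \cite{CGW} studied their typical number and structure for large constant $p$. Geisler, Kang, Sarantis, and Wdowinski \cite{GKSW} expanded $\E Z_{G_p}$ for a class of bipartite graphs with hypercube-like expansion, down to $\lam p\ge Cd^{-1/2}\log^{3/2}d$. Their paper ends by asking whether the typical structure of independent sets in $G_p$ has a phase transition, and if so at which $p$. They suggest a location between $1/d$ and $d^{-1/2}\log^{3/2}d$.

\subsection{Main themes and results}
We prove that the transition exists and locate it exactly, with no assumption on expansion.

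\subsubsection{Local imbalance}
Let $G$ be a $d$-regular $n$-vertex bipartite graph with sides $\cE,\cO$. If $G$ is poorly connected, then different regions may prefer different sides, so a theorem about all graphs needs a local notion of preference. For $I\subseteq V(G)$ put
\[
\rho_I(v)=\frac{|I\cap N_G(v)|}{d},\qquad
\Delta(I)=\frac1{|E(G)|}\sum_{uv\in E(G)}|\rho_I(u)-\rho_I(v)|.
\]
For an edge $uv$, the numbers $\rho_I(u)$ and $\rho_I(v)$ are the nearby densities of $I$ on the two sides. The local imbalance $\Delta(I)$ bounds the global one:
\begin{equation}\label{eq:global}
\tfrac2n\big||I\cap\cE|-|I\cap\cO|\big|\le\Delta(I).
\end{equation}

\subsubsection{Main results}
Below, $I$ is sampled from $\mu_{G_p}$. The abbreviation \emph{whp} means with probability tending to $1$ as $d\to\infty$, over both $G_p$ and $I$.

\begin{theorem}\label{thm:main}
For every $0<\lam\le1$ there is a constant $c_*=c_*(\lam)$ such that the following hold for every sequence of $d$-regular bipartite graphs with $d\to\infty$.
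\begin{enumerate}
\item For every $\eps>0$ there is $c>c_*$ such that, if $p\le c/d$, then whp $\Delta(I)\le\eps$. In particular, $\Delta(I)\to0$ in probability if $\limsup pd\le c_*$.
\item For every $c>c_*$ there is $\delta>0$ such that, if $p\ge c/d$, then whp $\Delta(I)\ge\delta$.
\end{enumerate}
\end{theorem}

For Cartesian powers the preference is global. These graphs include the hypercube, the even tori of fixed side length, and the powers of $K_{s,s}$, all of which are treated in \cite{GKSW}.

\begin{theorem}\label{thm:cube}
Let $G$ be a growing Cartesian power of a fixed connected vertex-transitive bipartite graph with at least one edge. Let $0<\lam\le1$ and $p=c/d$ with $c$ fixed. If $c\le c_*$, then whp $|I\cap\cE|-|I\cap\cO|=o(n)$. If $c>c_*$, then there are $\delta>0$ and a side $\mathcal D\in\{\cE,\cO\}$, depending only on $G_p$, such that whp
\[
|I\cap\mathcal D|\ge|I\setminus\mathcal D|+\delta n.
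\]
\end{theorem}

Thus, for $c>c_*$, almost all independent sets of a typical $Q^d_{c/d}$ prefer the \emph{same} side. In $Q^d$ itself, each side is preferred equally often.

To describe $c_*$, consider the following equation for the law of a random variable $X\in[0,1/2]$:
\begin{equation}\label{eq:rde}
X\overset{d}{=}\frac R{1+R},\qquad R=\lam\prod_{i=1}^{N}(1-X_i).
\end{equation}
Here $N$ is Poisson with mean $c$, the $X_i$ are copies of $X$, and all are independent. Given a solution, put
\[
b(c)=\E\log(1+R)-\frac c2\,\E\log(1-X_1X_2),\qquad
\Lambda(c)=\max_\eta\frac{c\iint\E\frac{R}{(1+R(1-t)(1-t'))^2}\,d\eta(t)d\eta(t')}{\iint(1-tt')^{-2}\,d\eta(t)d\eta(t')},
\]
where $\eta$ ranges over probability measures on $[0,1/2]$.

\begin{theorem}\label{thm:tree}
Let $0<\lam\le1$. Equation \eqref{eq:rde} has exactly one solution for each $c>0$, the function $\Lambda$ is strictly increasing, and $c_*$ is the solution of $\Lambda(c)=1$. Moreover:
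\begin{enumerate}
\item The hard-core model on the Poisson$(c)$ Galton--Watson tree almost surely has a unique Gibbs measure if and only if $c\le c_*$.
\item Let $G$ be $d$-regular and bipartite, and $p=c/d$. If $c\le c_*$, then $n^{-1}\log Z_{G_p}\to b(c)$ in probability. If $c>c_*$, then for some $\delta>0$, whp $n^{-1}\log Z_{G_p}\ge b(c)+\delta$.
\end{enumerate}
\end{theorem}

Crude estimates give $3.7<c_*(1)<10.3$, and $\lam c_*(\lam)\to e$ as $\lam\to0$; see Remark~\ref{rem:bounds}.

\subsubsection{Tree recursions and clusters of disagreement}
Near $p=c_*/d$ both sides carry a positive density of $I$, so we do not expand around a configuration in which one side is empty. Instead we compare $G_p$ with the Poisson tree.

On regular trees the recursion is one-dimensional and the threshold is classical \cite{Kelly}. Its role for regular bipartite graphs of large girth was established in \cite{MWW,DMS,SlySun}. On the Poisson tree the recursion acts on measures, and it is not evident that there is only one threshold: the hard-core model can be non-monotone, even on trees \cite{BHW}. We obtain monotonicity from a positivity property of an integral transform of \eqref{eq:rde}. We exclude a discontinuous transition using the Schwarzian derivative \cite{Singer} and Ruozzi's lower bound on $Z_H$ \cite{Ruozzi}.

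To transfer this to $G_p$, we study the set on which two independent samples disagree, as in van den Berg \cite{vdB}. We combine Chatterjee's use of Bessel's inequality in the random field Ising model \cite{Chatterjee} with the trifurcation count of Burton and Keane \cite{BK}. This shows that the disagreements never percolate, whereas for $c>c_*$ they would percolate if $I$ were balanced. The passage from small correlations to the tree recursion is the cavity method; compare \cite{COP}. Theorem~\ref{thm:cube} also uses the exploration argument of Aizenman, Kesten, and Newman \cite{AKN}, in the form given in \cite{GGR}.

\subsection{Organization}
Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:main} states five lemmas and deduces the theorems from them. Sections~\ref{sec:sym} and~\ref{sec:asym} analyse the tree recursion. Sections~\ref{sec:clusters} and~\ref{sec:order} show that instability forces imbalance, Section~\ref{sec:count} compares $G_p$ with the tree, and Section~\ref{sec:product} treats Cartesian powers. We end with open problems.

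\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic facts}
Throughout, $0<\lam\le1$ is fixed, $H=G_p$ and $c=pd$. We write $x_u(H)=\mu_H(u\in I)\in[0,1/2]$, and set $x_u(H-W)=0$ for $u\in W$. The symbol $\PP$ denotes the joint law of $H$ and of independent samples from $\mu_H$, and $\PP_H$ denotes the law given $H$. For a function $f$ on $V(G)$, let $Pf(v)$ be its average over $N_G(v)$, and let $\avg f$ be its average over $V(G)$. Put $(f,g)=\avg fg$ and $\|f\|_2=(f,f)^{1/2}$.

Suppose that $c$ is bounded and $r$ is fixed. The expected number of paths of length at most $2r$ in $H$ between two given vertices is $O(1/d)$, and so is the probability that the $r$-ball about a given vertex contains a cycle. Hence the $r$-balls about two distinct vertices are, up to an error $o(1)$ in total variation, independent Poisson$(c)$ trees of depth $r$. In particular, their empirical distribution converges in probability.

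If adding one edge changes $X=X(H)$ by at most $L$, then Freedman's inequality \cite{Freedman} gives
\begin{equation}\label{eq:conc}
\PP(|X-\E X|\ge s)\le2\exp\Big(-\frac{s^2}{L^2cn+Ls}\Big).
\end{equation}
This applies to $X=\log Z_H$ with $L=1$. We also use the following case of Ruozzi's theorem on log-supermodular models.

\begin{theorem}[\cite{Ruozzi}]\label{thm:ruozzi}
If $H$ is bipartite and $q\in[0,1/2]^{V(H)}$, then $\log Z_H\ge\Phi_H(q)$, where
\[
\Phi_H(q)=\sum_v\Big[q_v\log\frac\lam{q_v}+(\deg_Hv-1)(1-q_v)\log(1-q_v)\Big]-\sum_{uv\in E(H)}(1-q_u-q_v)\log(1-q_u-q_v).
\]
\end{theorem}

\subsection{The recursion on the Poisson tree}
Let $\fM_c$ be the compact set of measures of mass $c$ on $[0,1/2]$, with the metric
\[
\|m-m'\|=\sup\Big\{\int g\,d(m-m'):g\text{ is $1$-Lipschitz}\Big\}.
\]
Put $a(m)=\int x\,dm$. Under $\E_m$, let $(x_i)$ be a Poisson process of intensity $m$, and let $R=\lam\prod_i(1-x_i)$. For $m\in\fM_c$, define $Tm\in\fM_c$ to be $c$ times the law of $R/(1+R)$. Solutions of \eqref{eq:rde} correspond to \emph{symmetric solutions} $m=Tm$. We use Mecke's formula and the perturbation formula \cite{LP}
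\begin{equation}\label{eq:pert}
\frac d{ds}\E_{m+s\eta}\,g(R)=\int\E_{m+s\eta}\big[g(R(1-x))-g(R)\big]\,d\eta(x).
\end{equation}

The map $T$ is Lipschitz and reverses the stochastic order. Iterating $(m,m')\mapsto(Tm',Tm)$ from $(c\delta_{1/2},c\delta_0)$ therefore gives a monotone limit $(m^+,m^-)$. It satisfies $m^+\ge m^-$ and $m^\pm=Tm^\mp$, and every fixed point of $T^2$ lies between $m^-$ and $m^+$. The laws $m^\pm/c$ are those of the root marginal on the Poisson tree under the two extreme boundary conditions. So the Gibbs measure is almost surely unique exactly when $m^+=m^-$.

Define
\[
F(m)=\E_m\log(1+R),\qquad K(m,m')=-\iint\log(1-xx')\,dm\,dm',
\]
and the \emph{Bethe functional}
\[
B(m,m')=\tfrac12\big(F(m)+F(m')+K(m,m')/c\big).
\]
Since $K(\eta,\eta)=\sum_{k\ge1}k^{-1}(\int x^kd\eta)^2$, the form $K$ is positive definite on signed measures of mass zero. By \eqref{eq:pert}, the derivative of $F$ at $m$ in a direction $\eta$ is $-K(Tm,\eta)/c$. Hence, for $\eta$ of mass zero,
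\begin{equation}\label{eq:dB}
\frac d{ds}B(m+s\eta,m')\Big|_{s=0}=\frac1{2c}K(m'-Tm,\eta).
\end{equation}
Finally, for measures $\eta,\eta'$ on $[0,1/2]$ put
\[
\langle\eta,\eta'\rangle=\iint\frac{d\eta(t)d\eta'(t')}{(1-tt')^2},\qquad
Q_m(\eta,\eta')=c\iint\E_m\frac{R}{(1+R(1-t)(1-t'))^2}\,d\eta(t)d\eta'(t').
\]
Let $\Lambda(m)$ be the maximum of $Q_m(\eta,\eta)/\langle\eta,\eta\rangle$ over probability measures $\eta$. It is continuous in $m$ and at most $c$.

\section{The main lemmas: Proof of Theorems \ref{thm:main}--\ref{thm:tree}}\label{sec:main}

The first two lemmas concern the tree. They are proved in Sections~\ref{sec:sym} and~\ref{sec:asym}.

\begin{lemma}\label{lem:sym}
For each $c>0$ there is exactly one symmetric solution $m^0\in\fM_c$. It is the unique minimizer of $B(m,m)$, and $B(m^0,m^0)=b(c)$. The function $\Lambda(c)=\Lambda(m^0)$ is continuous and increases strictly from $0$ to $\infty$.
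\end{lemma}

\begin{lemma}\label{lem:asym}
If $m^+\ne m^-$, then $B(m^+,m^-)>b(c)$, and $\Lambda(m)\ge1$ for some convex combination $m$ of $m^+$ and $m^-$.
\end{lemma}

Define $c_*$ by $\Lambda(c_*)=1$. The other three lemmas concern $G_p$. They are proved in Sections~\ref{sec:order}, \ref{sec:count}, and~\ref{sec:product}, respectively.

\begin{lemma}\label{lem:order}
For $c_*<c_1\le c_2$ there is $\delta>0$ such that whp $\Delta(I)\ge\delta$ whenever $c_1\le pd\le c_2$.
\end{lemma}

\begin{lemma}\label{lem:count}
Suppose that $pd\to c<\infty$.
\begin{enumerate}
\item Whp $\Delta(I)\le(a(m^+)-a(m^-))/c+o(1)$. If $c=0$, then whp $\Delta(I)=o(1)$.
\item If $c>0$, then $\liminf n^{-1}\E\log Z_H\ge B(m^+,m^-)$.
\item If $c>0$ and $m^+=m^-$ at every parameter below $c$, then $n^{-1}\E\log Z_H\to b(c)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:homog}
In the setting of Theorem~\ref{thm:cube}, for every fixed $c>0$, whp
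\[
\Delta(I)=\tfrac2n\big||I\cap\cE|-|I\cap\cO|\big|+o(1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
If $c>c_*$, then Lemmas~\ref{lem:order} and~\ref{lem:count}(1), applied to $K_{d,d}$, show that $m^+\ne m^-$. Let $c_0\le c_*$ be the infimum of the parameters at which $m^+\ne m^-$. By Lemma~\ref{lem:asym} and the bound $\Lambda(m)\le c$, we have $c_0\ge1$.

At $c=c_0$, parts (2) and (3) of Lemma~\ref{lem:count} give $B(m^+,m^-)\le b(c_0)$. So $m^+=m^-$ at $c_0$, by Lemma~\ref{lem:asym}. As $c\downarrow c_0$, every limit point of $m^\pm$ is a fixed point of $T^2$ at $c_0$. Therefore
\begin{equation}\label{eq:cts}
m^\pm(c)\to m^0(c_0)\qquad\text{as }c\downarrow c_0.
\end{equation}
Apply the second assertion of Lemma~\ref{lem:asym} along parameters $c\downarrow c_0$ at which $m^+\neq m^-$. This gives $\Lambda(c_0)\ge1$, so $c_0=c_*$, and (1) is proved. Part (2) follows from Lemma~\ref{lem:asym}, Lemma~\ref{lem:count}, and \eqref{eq:conc}.
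\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), pass to a subsequence on which $pd$ converges, and use Lemma~\ref{lem:count}(1), Theorem~\ref{thm:tree}(1), and \eqref{eq:cts}.

For (2), by Lemma~\ref{lem:order} it remains to treat $pd\ge c_2$, with $c_2$ a large constant. Since $Z_H\ge(1+\lam)^{n/2}$, there is a constant $\alpha>0$ such that whp $|I|\ge\alpha n$. Since $2^n(1-p)^{n/p}\to0$, whp every independent set of $H$ spans at most $n/p$ edges of $G$. On these events,
\[
\Delta(I)\ge\avg|P\rho_I-\rho_I|\ge(1_I,P^21_I)-(1_I,P1_I)\ge\alpha^2-\frac2{pd}.
\]
This is at least $\alpha^2/2$ if $c_2=4/\alpha^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
The case $c\le c_*$ follows from \eqref{eq:global}. For $c>c_*$, Lemmas~\ref{lem:order} and~\ref{lem:homog} show that $Y=|I\cap\cE|-|I\cap\cO|$ satisfies $|Y|\ge\delta n$ whp, for some $\delta>0$. By Lemma~\ref{lem:bessel} below, the expected variance of $Y$ given $H$ is $O(n^{3/2})$. So whp $Y$ has the sign of $\E[Y\mid H]$, and this sign determines $\mathcal D$.
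\end{proof}

\section{The symmetric solution}\label{sec:sym}

For $m\in\fM_c$ and $\theta\in[0,1]$, define
\[
M_m(\theta)=\int\frac{\theta x}{1-x+\theta x}\,dm(x),\qquad y=\frac{\theta R}{1+\theta R},\qquad J=\theta\frac d{d\theta}.
\]
Then $M_m(0)=0$, $M_m(1)=a(m)$, and $M_{Tm}(\theta)=c\,\E_my$. The Taylor coefficients of $M_m$ are, up to sign, the moments of $x/(1-x)$. So $M_m$ determines $m\in\fM_c$. Put
\[
\gamma=2-2^{-1/2},\qquad\kappa(m)=c\lam e^{-\gamma a(m)},\qquad\phi(a)=\lam\big(e^{-a}-\tfrac12e^{-\gamma a}\big).
\]

\begin{lemma}\label{lem:kappa}
For $m\in\fM_c$ we have $c\,\E_mR^{3/2}\le\sqrt\lam\,\kappa(m)$ and $a(Tm)\ge c\,\phi(a(m))$. If $a\ge c\,\phi(a)$, then $c\lam e^{-\gamma a}\le1.59$.
\end{lemma}

\begin{proof}
By concavity, $1-(1-x)^{3/2}\ge\gamma x$ on $[0,1/2]$. Hence $\E_mR^{3/2}\le\lam^{3/2}e^{-\gamma a(m)}$. Also $\E_mR=\lam e^{-a(m)}$ and $R/(1+R)\ge R-\frac12R^{3/2}$. This proves the first sentence.

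If $a\ge c\,\phi(a)$, then
\[
c\lam e^{-\gamma a}\le\frac{a}{e^{(\gamma-1)a}-\frac12}\le\frac1{2.15(\gamma-1)}<1.59,
\]
because $\min_v(e^v-2.15v)=2.15(1-\log2.15)>\frac12$.
\end{proof}

The next identity is the source of monotonicity.

\begin{lemma}\label{lem:identity}
Let $m\in\fM_c$ and $m'\in\fM_{c'}$. Put $\ell=\log(c'/c)$, $D=M_{m'}-M_m$, and $\tilde D=M_{Tm'}-M_{Tm}$. Then
\[
J\tilde D=(\ell-D(1))\,\beta+\cA(JD),
\]
where $\beta$ is a function that is positive on $(0,1]$, and $\cA$ is a positivity-preserving linear operator on $C[0,1]$ with
\[
\|\cA\|\le0.611\max\{\kappa(m),\kappa(m')\}.
\]
\end{lemma}

\begin{proof}
Replacing $R$ by $R(1-x)$ decreases $y$ by
\[
y\cdot\frac{(1-y)x}{1-x+(1-y)x}.
\]
Let $m_s=(1-s)m+sm'$ and $c_s=c^{1-s}(c')^s$. Differentiating $c_s\E_{m_s}y$ with \eqref{eq:pert} gives
\[
\tilde D(\theta)=\int_0^1c_s\E_{m_s}\big[y\,(\ell-D(1-y))\big]\,ds.
\]
We have $Jy=y(1-y)$, and $J$ applied to $D(1-y)$ gives $-y\,(JD)(1-y)$. Also $D(1-y)=D(1)-\int_{1-y}^1JD(t)\,dt/t$. So the identity holds with
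\[
\beta=\int_0^1c_s\E_{m_s}[y(1-y)]\,ds,\qquad
\cA g=\int_0^1c_s\E_{m_s}\Big[y^2g(1-y)+y(1-y)\int_{1-y}^1g(t)\frac{dt}t\Big]ds.
\]
For $g=1$ and $z=\theta R$, the expression in the last bracket is
\[
\frac{z^2+z\log(1+z)}{(1+z)^2}\le z^{3/2}\Big(\frac{\sqrt z}{(1+z)^2}+\frac{\sqrt z}{(1+z)^{5/2}}\Big)\le0.611\,R^{3/2}.
\]
Here we used $\log(1+z)\le z/\sqrt{1+z}$. The two fractions have maxima $3\sqrt3/16$ and $\frac12(4/5)^{5/2}$, attained at $z=1/3$ and $z=1/4$. Finally, the first bound of Lemma~\ref{lem:kappa} gives $c_s\E_{m_s}R^{3/2}\le\kappa(m)^{1-s}\kappa(m')^s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
Let $m$ minimize $B(m,m)$ on $\fM_c$. By \eqref{eq:dB}, the derivative in the admissible direction $\eta=Tm-m$ is $-K(\eta,\eta)/c$. So $\eta=0$, and $m$ is a symmetric solution.

Now let $m\in\fM_c$ and $m'\in\fM_{c'}$ be symmetric solutions, with $c\le c'$. By Lemma~\ref{lem:kappa}, the operator of Lemma~\ref{lem:identity} has norm at most $0.611\cdot1.59<0.98$. Since $\tilde D=D$, we get
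\[
JD=(\ell-D(1))\sum_{k\ge0}\cA^k\beta.
\]
As $D(0)=0$, the number $D(1)$ has the same sign as $\ell-D(1)$. If $\ell=0$, this forces $D=0$, which proves uniqueness. If $\ell>0$, it forces $\ell-D(1)>0$, and so $D'>0$ on $(0,1]$.

The kernel of $Q_{m^0}$ is $M'_{m^0}((1-t)(1-t'))$. We have just shown that it increases strictly with $c$, and hence so does $\Lambda(c)$. Continuity follows from uniqueness and compactness. Finally, $\Lambda(c)\le c$, while the choice $\eta=\delta_0$ gives
\[
\Lambda(c)\ge\int x(1-x)\,dm^0\ge a(m^0)/2.
\]
This tends to infinity with $c$, because $a(m^0)\ge c\,\phi(a(m^0))$.
\end{proof}

We also need a version of uniqueness for approximate solutions that vary over $G$.

\begin{lemma}\label{lem:rigid}
For $0<c_1\le c_2$ and $\eps>0$ there is $\delta>0$ with the following property. Let $c\in[c_1,c_2]$, and let $m_v\in\fM_c$ for $v\in V(G)$. If
\[
\avg_v\Big\|m_v-\frac1d\sum_{u\in N_G(v)}Tm_u\Big\|\le\delta
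\quad\text{and}\quad
\avg_{uv\in E(G)}|a(m_u)-a(m_v)|\le\delta,
\]
then $\avg_v\|m_v-m^0\|\le\eps$.
\end{lemma}

\begin{proof}
In this proof, $o(1)$ denotes a bounded quantity whose average absolute value over $v$ tends to $0$ with $\delta$. The hypotheses and Lemma~\ref{lem:kappa} give $a(m_v)\ge c\,\phi(a(m_v))-o(1)$. By compactness, $\kappa(m_v)\le1.6$ for all but a vanishing fraction of the vertices.

Apply Lemma~\ref{lem:identity} to $m^0$ and $m_v$, and denote the resulting objects by $D_v,\beta_v,\cA_v$. Then $\|\cA_v\|\le0.98$ for all but a vanishing fraction of $v$. Uniformly in $\theta$,
\begin{equation}\label{eq:rigid}
JD_v=\frac1d\sum_{u\in N_G(v)}\big(-D_u(1)\beta_u+\cA_uJD_u\big)+o(1).
\end{equation}
Multiply by $D_v(1)$. By the second hypothesis, we may replace this factor by $D_u(1)$ inside the sum. It follows that $g_v=\max_\theta\big(D_v(1)JD_v(\theta)\big)_+$ satisfies $g_v\le0.98\,Pg(v)+o(1)$. Averaging gives $g_v=o(1)$. Since $|JD_v(\theta)|\le c\theta$, we deduce
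\[
D_v(1)^2=\int_0^1D_v(1)JD_v(\theta)\frac{d\theta}\theta=o(1).
\]
Now \eqref{eq:rigid} gives $\avg\|JD_v\|_\infty\le0.98\avg\|JD_v\|_\infty+o(1)$, so $\|JD_v\|_\infty=o(1)$. As $JM_m$ determines $m$, compactness finishes the proof.
\end{proof}

\section{Asymmetric solutions}\label{sec:asym}

We restrict $B$ to the segment between $m^-$ and $m^+$, and show that the resulting one-dimensional recursion has negative Schwarzian derivative. Let $f_1(z)=1/(1+z)$ and $f_{k+1}=(zf_k)'$, so that
\[
f_2=\frac1{(1+z)^2},\qquad f_3=\frac{1-z}{(1+z)^3},\qquad f_4=\frac{1-4z+z^2}{(1+z)^4}.
\]

\begin{lemma}\label{lem:poly}
If $0\le z\le1$ and $z/2\le z'\le z$, then $f_4(z')<\frac32f_3(z)-\frac38f_2(z)$.
\end{lemma}

\begin{proof}
The right-hand side is $(9-15z)/(8(1+z)^3)$. Since $f_4'=-2(z^2-7z+4)/(1+z)^5$, the function $f_4$ first decreases and then increases on $[0,1]$. So $f_4(z')\le\max\{f_4(z/2),f_4(1)\}$.

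For $f_4(1)=-1/8$, the required inequality is $10-12z+3z^2+z^3>0$, which holds on $[0,1]$. For $f_4(z/2)$, put $r=z/2$. The required inequality is
\[
(9-30r)(1+r)^4-8(1+2r)^3(1-4r+r^2)=1-10r+22r^2+128r^3+r^4(49-94r)>0.
\]
The last term is nonnegative for $r\le1/2$. The remaining part is clearly positive for $r\le1/10$. It also equals $(1-5r)^2+r^2(128r-3)$, which is positive for $r\ge1/10$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:asym}]
Put $\eta=(m^+-m^-)/2$ and $m_s=(m^++m^-)/2+s\eta$ for $s\in[-1,1]$. The function $t\mapsto\eta((t,1/2])$ is nonnegative. Write it as $w$ times the density of a probability measure $\hat\eta$ on $[0,1/2]$, where $w>0$. Integration by parts gives
\[
k:=K(\eta,\eta)=w^2\langle\hat\eta,\hat\eta\rangle.
\]
Since $K$ is bilinear,
\[
2c\,B(m_s,m_{s'})=\Psi(s)+\Psi(s')+kss',
\]
where $\Psi(s)$ is $cF(m_s)$ plus an affine function of $s$. By \eqref{eq:dB}, the point $(1,-1)$ is critical, so $\Psi'(\pm1)=\pm k$.

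Let $t_1,t_2,\dots$ be independent with law $\hat\eta$, and put $z_j=R(1-t_1)\cdots(1-t_j)$. By \eqref{eq:pert}, integration by parts, and induction,
\[
\Psi^{(j)}(s)=c(-w)^j\,\E_{m_s}[Rf_j(z_j)]\qquad(j\ge2).
\]
In particular, $\Psi''(s)=w^2Q_{m_s}(\hat\eta,\hat\eta)>0$. By the mean value theorem, $\Psi''(s)=k$ for some $s$, and for this $s$ we have $\Lambda(m_s)\ge1$.

We claim that
\begin{equation}\label{eq:schwarz}
\Psi''''\,\Psi''<\tfrac32(\Psi''')^2.
\end{equation}
Put $A=\E_{m_s}[Rf_2(z_3)]$ and $A'=\E_{m_s}[Rf_3(z_3)]$; both are positive. We may assume that $\Psi''''>0$. Since $f_2(z_2)\le f_2(z_3)$ and $z_3/2\le z_4\le z_3\le1$, Lemma~\ref{lem:poly} gives
\[
\E_{m_s}[Rf_4(z_4)]\;\E_{m_s}[Rf_2(z_2)]<\big(\tfrac32A'-\tfrac38A\big)A\le\tfrac32(A')^2.
\]
This is \eqref{eq:schwarz}.

The map $\tau=-\Psi'/k$ is decreasing, exchanges $1$ and $-1$, and has a fixed point $s_0\in(-1,1)$. By \eqref{eq:schwarz}, its Schwarzian derivative $\tau'''/\tau'-\frac32(\tau''/\tau')^2$ is negative. Negativity is preserved under composition, so it also holds for $g=\tau\circ\tau$. This implies that $(g')^{-1/2}$ is strictly convex.

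Since $g$ fixes $-1$, $s_0$, and $1$, we have $g'=1$ at a point of $(-1,s_0)$ and at a point of $(s_0,1)$. By strict convexity, $g'>1$ between these points and $g'<1$ outside them. Hence $g(s)>s$ on $(s_0,1)$. On this interval,
\[
\frac d{ds}\,2c\,B(m_s,m_{\tau(s)})=k\,(s-g(s))\,\tau'(s)>0.
\]
Therefore $B(m^+,m^-)>B(m_{s_0},m_{s_0})\ge b(c)$, where the last step is Lemma~\ref{lem:sym}.
\end{proof}

\section{Clusters of disagreement}\label{sec:clusters}

In this section $c=pd\le c_2$, and constants may depend on $\lam$ and $c_2$.

Let $I,I'$ be independent samples from $\mu_H$. A \emph{cluster} is a component of $H[I\triangle I']$. Write $C_v$ for the cluster of $v$, which is empty if $v\notin I\triangle I'$. Write $U\conn U'$ if some cluster meets both $U$ and $U'$. The even vertices of a cluster lie either all in $I$ or all in $I'$, and we call the cluster \emph{positive} or \emph{negative} accordingly.

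Exchanging $I$ and $I'$ on a cluster preserves their joint weight. So, given $H$, $I\cap I'$, and $I\triangle I'$, the signs are independent and uniform. This has two consequences. First,
\begin{equation}\label{eq:cov}
\Cov_{\mu_H}(1_{u\in I},1_{w\in I})=\pm\tfrac12\PP_H(u\conn w),
\end{equation}
with a plus sign exactly when $u$ and $w$ are on the same side. Second, exchanging the samples on the clusters that meet $U$ shows that
\begin{equation}\label{eq:swap}
(I\cap U,\,I\cap U')\text{ and }(I'\cap U,\,I\cap U')\text{ are within }\PP_H(U\conn U')\text{ in total variation.}
\end{equation}

\begin{lemma}\label{lem:bessel}
Let $H$ be the $p$-percolation of any bipartite graph of maximum degree at most $d$. Then $\sum_w\PP(u\conn w)^2=O(1)$ for every vertex $u$.
\end{lemma}

\begin{proof}
Let $w\ne u$ range over the non-isolated vertices on one side of the underlying graph. The events $\{w\text{ is isolated in }H\}$ are independent, and each has probability at least $(1-p)^d\ge e^{-2c_2}$. The conditional expectation of $x_u(H)$ given such an event is $\E x_u(H-w)$. Bessel's inequality, applied to $x_u(H)$ and the normalized indicators of these events, gives
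\[
\sum_w\big(\E[x_u(H-w)-x_u(H)]\big)^2\le e^{2c_2}.
\]
Now $x_u(H-w)=\mu_H(u\in I\mid w\notin I)$. So by \eqref{eq:cov},
\[
x_u(H-w)-x_u(H)=\mp\frac{\PP_H(u\conn w)}{2(1-x_w(H))},
\]
with a sign that does not depend on $H$. Summing over both sides proves the lemma.
\end{proof}

By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:spread}
\sum_{w\in S}\PP(u\conn w)=O(|S|^{1/2})\qquad\text{for every set }S.
\end{equation}
With \eqref{eq:cov}, this gives $\E(\rho_I(v)-Px(v))^2=O(d^{-1/2})$. Define $\Delta_H$ in the same way as $\Delta(I)$, with $Px(v)$ in place of $\rho_I(v)$. Then
\begin{equation}\label{eq:DeltaH}
\E|\Delta(I)-\Delta_H|=o(1).
\end{equation}

\begin{lemma}\label{lem:cavity}
Let $W$ be a set of at most $k$ vertices, with $k$ fixed. Condition on $H[W]$, and on the absence of any given set of edges leaving $W$. Let $U$ be the set of vertices outside $W$ that have an $H$-neighbour in $W$. Then:
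\begin{enumerate}
\item $\E|x_u(H)-x_u(H-W)|=O(d^{-1/2})$ for every $u\notin W$;
\item the expected total variation distance between the law of $I\cap U$ under $\mu_{H-W}$ and the product of its marginals is $O(d^{-1/2})$;
\item whp no vertex of $U$ has two $H$-neighbours in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $kd$ vertices can lie in $U$. Each does so with probability at most $kp$, independently of the others and of $H-W$. By \eqref{eq:spread} applied to $H-W$,
\[
\E\,\PP_{H-W}(u\conn U)=O(d^{-1/2}),\qquad
\E\sum_{u'\ne u''\in U}\PP_{H-W}(u'\conn u'')=O(d^{-1/2}).
\]
The law of $I\setminus W$ under $\mu_H$ is obtained from $\mu_{H-W}$ by reweighting with a function of $I\cap U$ that takes values in $[1,2^k]$. So (1) and (2) follow from \eqref{eq:swap}. The probability that (3) fails is at most $k^2dp^2$.
\end{proof}

For each vertex $v$, record the marginals in its neighbourhood by the measure
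\[
m_v=m_v(H)=p\sum_{u\in N_G(v)}\delta_{x_u(H)}\in\fM_c.
\]
Note that $a(m_v)=c\,Px(v)$. For the rest of the section, assume also that $c\ge c_1>0$.

\begin{lemma}\label{lem:eq}
Uniformly in $v$, we have $\E\big\|m_v-d^{-1}\sum_{u\in N_G(v)}Tm_u\big\|=o(1)$.
\end{lemma}

\begin{proof}
Fix a Lipschitz function $g$, and put $X_u=g(x_u(H))-c^{-1}\int g\,dTm_u$. Take distinct $u,u'\in N_G(v)$, and let $W=\{u,u'\}$. By Lemma~\ref{lem:cavity}(2) and (3), up to an error that is $o(1)$ in mean,
\[
x_u(H)=\frac{R_u}{1+R_u},\qquad R_u=\lam\prod_{z\in N_H(u)}(1-x_z(H-W)),
\]
and likewise for $u'$. Given $H-W$, the two collections of values $x_z(H-W)$ are independent. They are within $dp^2$, in total variation, of Poisson processes with intensities $m_u(H-W)$ and $m_{u'}(H-W)$. By Lemma~\ref{lem:cavity}(1), these intensities are within $o(1)$ in mean of $m_u$ and $m_{u'}$.

Hence $\E X_uX_{u'}=o(1)$, and so $\E(PX(v))^2=o(1)$. The $1$-Lipschitz functions vanishing at $0$ form a compact set, and the lemma follows.
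\end{proof}

The next lemma says that large clusters are rare, even after conditioning on the approximate value of $\Delta_H$.

\begin{lemma}\label{lem:tight}
There is $C_1=C_1(\lam,c_1,c_2)$ with the following property. Let $k$ be fixed, and let $\chi(H)=\chi_0(\Delta_H)$ for a fixed Lipschitz function $\chi_0$ with values in $[0,1]$. Then
\[
\E\big[\chi\,\avg_v1_{|C_v|\ge k}\big]\le C_1k^{-1/3}\,\E\chi+o(1).
\]
\end{lemma}

\begin{proof}
Call a cluster large if it has at least $k$ vertices. Let $\nu_v$ be the fraction of $N_G(v)$ that lies in large clusters, and let $\nu'_v$ be the same quantity for a pair of samples on $H-v$. By Lemma~\ref{lem:cavity}(1), $\chi_v:=\chi(H-v)$ satisfies $\E|\chi-\chi_v|=o(1)$.

Deleting $v$ from a pair of samples on $H$ gives a pair on $H-v$, whose law has density at most $(1+\lam)^2\le4$ with respect to $\mu_{H-v}^{\otimes2}$. The deletion affects only $C_v$, and $\E|C_v\cap N_G(v)|=o(d)$ by \eqref{eq:spread}. Therefore
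\begin{equation}\label{eq:nu}
\E[\chi\nu_v]\le4\,\E[\chi_v\nu'_v]+o(1).
\end{equation}

Call $v$ a \emph{trifurcation} if $\deg_Hv=3$ and $C_v-v$ has three components, each with at least $k$ vertices. There are at most $n/k$ trifurcations. Indeed, a cluster with $j\ge1$ trifurcations contains at least $j+2$ such components that have no trifurcation, and these are disjoint.

Now take a pair on $H-v$. By \eqref{eq:spread}, the number of triples in $N_G(v)$ that lie in three distinct large clusters is $(d\nu'_v)^3/6$, up to an error with mean $o(d^3)$. Given the clusters, such a triple lies in $I'\setminus I$ with probability $1/8$. Suppose that it does, and that $N_H(v)$ is exactly this triple; the latter has probability $p^3(1-p)^{d-3}$. Then $(I\cup\{v\},I')$ is a pair on $H$ in which $v$ is a trifurcation. Its probability is at least $\lam/4$ times that of $(I,I')$ on $H-v$. Hence, for a constant $\alpha>0$,
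\[
\E[\chi\,1_{v\text{ is a trifurcation}}]\ge\alpha\,\E[\chi_v(\nu'_v)^3]-o(1).
\]
Averaging over $v$ gives $\avg\E[\chi_v(\nu'_v)^3]\le\E\chi/(\alpha k)+o(1)$. Since $\avg\nu_v=\avg1_{|C_v|\ge k}$, the lemma follows from H\"older's inequality and \eqref{eq:nu}.
\end{proof}

\section{Instability forces imbalance}\label{sec:order}

Consider the following \emph{tree model}. Take a Poisson$(c)$ tree of depth $r$. Give each vertex in generation $r$ an independent value $x$ with law $m^0/c$, and fugacity $x/(1-x)$. Give the other vertices fugacity $\lam$. The marginal of each vertex in its own subtree then has law $m^0/c$. Take two independent samples, and define clusters as before.

\begin{lemma}\label{lem:survive}
For $c_*<c_1\le c_2$ there is $\zeta>0$ such that, for all $c\in[c_1,c_2]$ and all $r$, the cluster of the root in the tree model reaches generation $r$ with probability at least $\zeta$.
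\end{lemma}

\begin{proof}
Write $\E=\E_{m^0}$ and $\Lambda=\Lambda(c)>1$. Define the positive operator $\cL g(\theta)=c\,\E[y\,g(1-y)]$.

We first show that the powers of $\cL$ grow at rate at least $\Lambda$. For a positive measure $\eta$ on $[0,1/2]$, put
\[
g_\eta(\theta)=\int\frac{\theta\,d\eta(t)}{(1-t+\theta t)^2}.
\]
Define a positive measure $L\eta$ by
\[
\int f\,dL\eta=c\int\E\Big[\frac R{(1+z)^2}\,f\Big(\frac z{1+z}\Big)\Big]d\eta(t),\qquad z=R(1-t).
\]
Direct substitution gives $\cL g_\eta=g_{L\eta}$ and $\langle L\eta,\eta'\rangle=Q_{m^0}(\eta,\eta')$. The form $\langle\cdot,\cdot\rangle$ is positive semidefinite, and $L$ is symmetric with respect to it. By the Cauchy--Schwarz inequality, the norms of $L^j\eta$ are log-convex in $j$. If $\eta$ attains the maximum that defines $\Lambda$, then the norm of $L^j\eta$ is therefore at least $\Lambda^j$. The norm of a positive measure is at most $4/3$ times its mass, and the mass of $L^j\eta$ is $g_{L^j\eta}(1)$. So
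\begin{equation}\label{eq:growth}
\cL^jg_\eta(1)\ge\tfrac34\Lambda^j,\qquad\text{while}\qquad g_\eta(\theta)\le4\theta.
\end{equation}

Let $\pi_r$ be the probability that the cluster of the root reaches generation $r$, given the tree, its values, and the event that the root is in $I\triangle I'$. A disagreement passes to each child independently, with probability equal to the marginal $x_i$ of that child in its subtree. So $\pi_0=1$ and
\[
\pi_{r+1}=1-\prod_i(1-x_i\pi_{r,i})\ge\sum_ix_i\pi_{r,i}\prod_{j\ne i}(1-x_j\pi_{r,j}).
\]
The models of different depths are consistent, so $\E\pi_r$ is nonincreasing. Put $g_r(\theta)=\E[y(1-y)\pi_r]$.

Adding a child with marginal $x'=R'/(1+R')$ changes $y$ to $\tilde y=\theta R/(1+R'+\theta R)$. We have
\[
\tilde y(1-\tilde y)\,x'=y\,y'(1-y'),\qquad\text{where}\quad y'=\frac{(1-y)R'}{1+(1-y)R'}.
\]
Mecke's formula now gives $g_{r+1}(\theta)\ge c\,\E[(1-\pi_{r+1})\,y\,g_r(1-y)]$. Also $\theta R/2\le y\le\theta$, and $\frac18\E[R\pi_r]\le g_r\le\E[R\pi_r]$ on $[1/2,1]$. Hence
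\[
g_{r+1}\ge\Big(1-\frac{16\,\E\pi_{r+1}}{\E R}\Big)\cL g_r.
\]

Suppose that $\E\pi_r<(1-1/\Lambda)\,\E R/16$ for some $r$. Then the same holds for all larger $r$. Since $g_r(\theta)\ge\theta\,\E[R\pi_r]/4$ and $\E[R\pi_r]>0$, \eqref{eq:growth} implies that $g_{r+j}(1)\to\infty$ as $j\to\infty$. This is impossible, as $g_{r+j}\le1$.

So $\E\pi_r\ge(1-1/\Lambda)\,\E R/16$ for all $r$. The probability in the lemma is
\[
2g_r(1)\ge\frac{\E[R\pi_r]}2\ge\frac{(\E\pi_r)^2}{2\,\E[1/R]}.
\]
This is bounded below uniformly in $r$ and in $c\in[c_1,c_2]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Take $\zeta$ from Lemma~\ref{lem:survive}, and choose $r$ with $C_1r^{-1/3}\le\zeta/4$. Choose $k$ so that the first $2r$ generations of the Poisson$(c_2)$ tree have more than $k$ vertices with probability less than $\zeta/8$. Let $\eps>0$ be small in terms of $k$ and $\zeta$, and take $\delta$ from Lemma~\ref{lem:rigid}. Let $\chi=\chi_0(\Delta_H)$, where $\chi_0$ equals $1$ on $[0,\delta/(2c_2)]$, vanishes on $[\delta/c_2,\infty)$, and is linear in between. By Lemmas~\ref{lem:eq} and~\ref{lem:rigid}, whp
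\begin{equation}\label{eq:either}
\chi=0\qquad\text{or}\qquad\avg_w\|m_w-m^0\|\le\eps.
\end{equation}

For a vertex $v$, let $W$ be the ball of radius $r-1$ about $v$ in $H$. Let $\xi_v$ be the probability of the event in Lemma~\ref{lem:survive}, given that the first $r-1$ generations of the tree are $H[W]$. Put $\xi_v=0$ if $H[W]$ is not a tree.

Suppose that $|W|\le k$, and condition on $W$, $H[W]$, and $H-W$. By Lemma~\ref{lem:cavity}, up to an error that is $o(1)$ in mean, the samples on the ball of radius $r$ are distributed as in the tree model, with one change. The values at the children of a vertex $w$ in generation $r-1$ form a Poisson process of intensity $m_w$, instead of $m^0$. So the conditional probability that $|C_v|\ge r$ is at least $\xi_v-e_v-o(1)$, where
\[
e_v=\min\Big\{1,\;C_2\sum_{w\in W}\|m_w-m^0\|\Big\}
\]
and $C_2$ depends only on $k$. Put $e_v=1$ if $|W|>k$. Lemma~\ref{lem:cavity}(1) lets us replace $\chi(H)$ by $\chi(H-W)$, and back, at a cost of $o(1)$. Therefore
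\[
\E\big[\chi\avg_v1_{|C_v|\ge r}\big]\ge\E\big[\chi\avg_v(\xi_v-e_v)\big]-o(1).
\]

Whp $\avg\xi_v\ge\zeta-o(1)$. Also whp, all but a $\zeta/8$ fraction of the vertices $v$ have at most $k$ vertices within distance $2r$. Each $w$ lies in $W$ for at most $k$ of these $v$. So, under the second alternative in \eqref{eq:either},
\[
\avg e_v\le\zeta/8+C_2k\eps\le\zeta/4.
\]
Comparing with Lemma~\ref{lem:tight}, we obtain $\frac34\zeta\,\E\chi\le\frac14\zeta\,\E\chi+o(1)$. Hence $\E\chi\to0$, and whp $\Delta_H\ge\delta/(2c_2)$. The lemma follows from \eqref{eq:DeltaH}.
\end{proof}

\begin{remark}\label{rem:bounds}
Let $a=a(m^0)$. Since $\cL1\le a$, \eqref{eq:growth} gives $\Lambda\le a$. Since $X^2\le0.325R^{3/2}$ when $X=R/(1+R)$, Lemma~\ref{lem:kappa} gives $\Lambda\ge a-c\,\E X^2\ge a-0.52\sqrt\lam$. So $1\le a\le1+0.52\sqrt\lam$ at $c=c_*$.

Jensen's inequality gives $c\ge a(1+e^a/\lam)$, and hence $c_*\ge1+e/\lam$. In the other direction, $a\ge c\,(\lam e^{-a}-\frac12\lam^{3/2}e^{-\gamma a})$. This yields $c_*(1)<10.3$ and $\lam c_*(\lam)\le e+O(\sqrt\lam)$.
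\end{remark}

\section{Bounds from the tree}\label{sec:count}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
(1) Suppose that the $r$-ball about $u$ is a tree. By the Markov property, $x_u(H)$ lies between the two values obtained by making its last generation all vacant or all occupied. As $d\to\infty$ and then $r\to\infty$, the laws of these values tend to $m^-/c$ and $m^+/c$. Balls about distinct vertices are asymptotically independent. So whp
\[
a(m^-)/c-o(1)\le Px(v)\le a(m^+)/c+o(1),
\]
and \eqref{eq:DeltaH} applies. If $c=0$, then whp $u$ is isolated and $x_u(H)=\lam/(1+\lam)$, which gives the same conclusion.

(2) On the oriented edges of $H$, iterate the recursion
\begin{equation}\label{eq:bp}
\frac{x_{u\to v}}{1-x_{u\to v}}=\lam\prod_{w\in N_H(u)\setminus\{v\}}(1-x_{w\to u})
\end{equation}
$r$ times, starting from $1/2$ for $u\in\cE$ and from $0$ for $u\in\cO$. Define $q_v$ by
\[
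\frac{q_v}{1-q_v}=\lam\prod_{u\in N_H(v)}(1-x_{u\to v}).
\]
On the Poisson tree, the iterates converge monotonically as $r\to\infty$. The limit solves \eqref{eq:bp} exactly, and has laws $m^+/c$ and $m^-/c$ on the two sides.

For an exact solution and an edge $uv$, put $x=x_{u\to v}$, $x'=x_{v\to u}$, and $z=1-xx'$. Then
\[
1-q_u=\frac{1-x}z,\qquad1-q_v=\frac{1-x'}z,\qquad1-q_u-q_v=\frac{(1-x)(1-x')}z.
\]
The vertex term of $\Phi_H$ equals
\[
-\log(1-q_v)+\sum_{u\in N_H(v)}\big[(1-q_v)\log(1-q_v)-q_v\log(1-x_{u\to v})\big].
\]
The two summands belonging to $uv$, together with the edge term of $\Phi_H$, add up to $-\log z$.

All these terms are continuous in the messages and bounded by a constant times the degrees involved. So, as $d\to\infty$ and then $r\to\infty$,
\[
n^{-1}\E\Phi_H(q)\to\tfrac12\big(F(m^+)+F(m^-)\big)+\frac{K(m^+,m^-)}{2c}=B(m^+,m^-).
\]
Now apply Theorem~\ref{thm:ruozzi}.

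(3) Differentiating in the edge probability gives
\[
\frac d{dc'}\,\frac1n\E\log Z_{G_{c'/d}}=\frac12\avg_{uv\in E(G)}\E\log\big(1-\mu_{G_{c'/d}-uv}(u,v\in I)\big).
\]
This is bounded. For $c'<c$, the argument of (1) shows that it tends to $\frac12\E\log(1-X_1X_2)$, where $X_1,X_2$ are independent with the law that solves \eqref{eq:rde} at $c'$.

By Lemma~\ref{lem:sym}, $b(c')$ is the minimum of $F(c'\nu)+\frac{c'}2K(\nu,\nu)$ over probability measures $\nu$, and the minimizer is unique. Differentiating at the minimizer gives
\[
b'(c')=-K(\nu,\nu)+\tfrac12K(\nu,\nu)=\tfrac12\E\log(1-X_1X_2).
\]
Both functions tend to $\log(1+\lam)$ as $c'\to0$. Integration proves (3).
\end{proof}

\section{Cartesian product graphs}\label{sec:product}

Let $G$ be the $j$th Cartesian power of the fixed graph in Theorem~\ref{thm:cube}. Then $d=\Theta(j)$ and $n=e^{\Theta(d)}$. We use three properties of $G$.
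\begin{enumerate}
\item[(a)] The side-preserving automorphisms act transitively on each side.
\item[(b)] A uniformly chosen eigenvalue of $P$ is an average of $j$ independent mean-zero variables in $[-1,1]$. By Hoeffding's inequality, at most $2ne^{-2\eps^2j}$ eigenvalues have absolute value at least $2\eps$.
\item[(c)] By concentration of measure, all but $o(n)$ vertices lie within distance $\ell=\lceil d^{2/3}\rceil$ of any given set of size $\Omega(n)$.
\end{enumerate}

We show that if $I$ had different densities in different regions, then large clusters of opposite signs could be made to meet too often. Call a vertex a \emph{$k$-junction} if it has degree two in $H$, one of its neighbours lies in a positive cluster, the other lies in a negative cluster, and both clusters have at least $k$ vertices.

\begin{lemma}\label{lem:akn}
For every bipartite graph $H$ on $n$ vertices and every $k\ge2$, the probability that there are at least $2N$ $k$-junctions is at most
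\[
12\,(n+1)^{2n/k}\exp\big(-\lam^2N^2/(72n)\big).
\]
\end{lemma}

\begin{proof}
By symmetry, at the cost of a factor $2$, we may assume that $N$ of the junctions are odd. Choose one even vertex in each cluster with at least $k$ vertices. Let $S_1$ and $S_2$ be the vertices chosen in positive and in negative clusters, respectively. There are at most $(n+1)^{2n/k}$ choices of $(S_1,S_2)$. Fix one, and exchange $I$ and $I'$ on the clusters that meet $S_2$. This operation preserves the measure. Afterwards $S_1\cup S_2\subseteq I\setminus I'$, and no cluster meets both $S_1$ and $S_2$.

Condition on $I$ and on $I'\cap\cE$. Call an odd vertex \emph{available} if it has no neighbour in $I'$. The available vertices belong to $I'$ independently, each with probability $q=\lam/(1+\lam)\ge\lam/2$. For $S\subseteq\cE\cap(I\setminus I')$, let $A(S)$ be the set of available vertices adjacent to the even part of a cluster that meets $S$. Put
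\[
h(S)=\sum_{w\in A(S)}(q-1_{w\in I'}).
\]
We can explore these clusters by revealing the vertices of $A(S)$ one at a time. So $h(S)$ is the final value of a martingale with at most $n$ increments, each bounded by $1$.

We have $A(S_1\cup S_2)=A(S_1)\cup A(S_2)$. A vertex of $A(S_1)\cap A(S_2)$ is not in $I'$, since otherwise it would join $S_1$ to $S_2$. All $N$ former junctions lie in this intersection. Hence
\[
h(S_1)+h(S_2)-h(S_1\cup S_2)\ge qN.
\]
One of the three terms has absolute value at least $qN/3$, and Azuma's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:homog}]
Let $f$ be $1_{I\cap\cE}$ minus its mean over $\cE$, extended by zero to $\cO$. On $\cO$, the function $Pf$ is $\rho_I$ minus its mean. It suffices to show that $\|Pf\|_2\to0$ in probability, since the same argument applies to the other side. Suppose instead that, along a subsequence, $\|Pf\|_2^2\ge8\eps^2$ with probability at least $\eps$.

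\smallskip\noindent\emph{Step 1: two incompatible profiles.}
On this event, the projection of $f$ onto the span of the eigenvectors in (b) has norm at least $2\eps$. Take a $1/2$-net of the unit sphere of that space. For some constant $\alpha>0$ it has at most $\exp(n^{1-2\alpha})$ elements, and one of them, $\varphi$, satisfies $(\varphi,f)\ge\eps$. Restrict $\varphi$ to $\cE$ and subtract its mean there. Then $\|\varphi\|_2\le1$ and $(\varphi,1_I)\ge\eps$.

By the pigeonhole principle, there are a fixed such $\varphi$ and a fixed integer $N_0$ for which
\[
\cA=\{S:|S\cap\cE|=N_0,\ (\varphi,1_S)\ge\eps\}
\]
satisfies $\PP(I\in\cA)\ge\exp(-n^{1-\alpha})$. Define $\cA'$ in the same way, with the condition $(\varphi,1_S)\le\eps/2$. By (a), applying a uniformly random side-preserving automorphism to any set $S$ makes the mean of $(\varphi,1_S)$ zero. This quantity is at least $-1$, so Markov's inequality gives $\PP(I\in\cA')\ge\frac\eps3\PP(I\in\cA)$.

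\smallskip\noindent\emph{Step 2: both profiles on the same graph.}
Let $\operatorname{dist}$ denote Hamming distance, and put
\[
\psi(H)=\E\big[e^{-\operatorname{dist}(I,\cA)}\mid H\big].
\]
Adding an edge $uv$ changes $\log\psi$ by $O(1)$, as the map $I\mapsto I\setminus\{u\}$ shows. Put $s=n^{1-\alpha/3}$. Since $\psi\le1$ and $\E\psi\ge\PP(I\in\cA)$, inequality \eqref{eq:conc} gives $\E\log\psi\ge-s/4$ for large $d$. The same holds with $\cA'$ in place of $\cA$.

Let $\Theta=\operatorname{dist}(I,\cA)+\operatorname{dist}(I',\cA')$. By Jensen's inequality, $\E e^{-\Theta}\ge e^{-s/2}$. Define a probability measure $\QQ$ on triples $(H,I,I')$ by weighting $\PP$ with $e^{-\Theta}$. Then
\begin{equation}\label{eq:Q}
\QQ\le e^{s/2}\,\PP,\qquad\QQ(\Theta\ge s)\le e^{-s/2}.
\end{equation}
So, whp under $\QQ$,
\[
(\varphi,1_I-1_{I'})\ge\eps/2-o(1),\qquad(1_\cE,1_I-1_{I'})=o(1).
\]

Put $k=n^{\alpha/4}$. Under $\PP$, the signs of the clusters are independent. By Hoeffding's inequality, for fixed $\eps'>0$, the clusters with fewer than $k$ vertices contribute more than $\eps'$ in absolute value to either inner product with probability at most $4\exp(-(\eps')^2n/(2k))$. By \eqref{eq:Q}, their contribution is therefore $o(1)$ whp under $\QQ$.

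Let $V_+$ and $V_-$ be the sets of even vertices in positive and in negative clusters with at least $k$ vertices. The first inner product and the Cauchy--Schwarz inequality give $|V_+|+|V_-|\ge\eps^2n/9$. The second gives $|V_+|-|V_-|=o(n)$. Hence both sets have size at least $\eps^2n/20$, whp under $\QQ$.

\smallskip\noindent\emph{Step 3: creating junctions.}
For a path $X$ of $G$ of length at most $\ell$, let $\mathcal F_X$ be the event that $X$ meets both a positive and a negative cluster with at least $k$ vertices. By (c),
\[
\sum_X\QQ(\mathcal F_X)=\Omega(n).
\]
Put $k'=n^{\alpha/5}$. Removing $X$ splits a cluster into at most $d|X|$ pieces. So, on $\mathcal F_X$, the configuration on $H-X$ has a positive and a negative cluster with at least $k'$ vertices, which contain vertices $v_+$ and $v_-$ that have $G$-neighbours in $X$.

Condition on $H-X$ and on both samples outside $X$, and suppose that such $v_\pm$ exist. Join $v_+$ to $v_-$ by a path of $G$ whose interior is a nonempty subpath of $X$. Prescribe the following configuration.
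\begin{itemize}
\item The edges of this path are the only edges of $H$ that meet $X$.
\item The last interior vertex, and the vertices of $X$ off the path, are in neither sample.
\item The other interior vertices belong alternately to the two samples, so that they continue the cluster of $v_+$.
\end{itemize}
The last interior vertex is then a $k'$-junction.

The prescribed edges have weight at least $p^{|X|+1}(1-p)^{d|X|}$. Changing the edges that meet $X$, and the samples on $X$, changes each of $Z_H$, $\lam^{|I|+|I'|}$, and $e^{-\Theta}$ by a factor $e^{O(|X|)}$. So the prescribed configuration has conditional $\QQ$-probability at least $d^{-O(\ell)}$. Each vertex lies on $d^{O(\ell)}$ paths $X$. It follows that the expected number of $k'$-junctions under $\QQ$ is at least
\[
n\,d^{-O(\ell)}=n^{1-o(1)}.
\]

On the other hand, Lemma~\ref{lem:akn} with $N=n^{1-\alpha/20}$ shows that the $\PP$-probability of having at least $2N$ such junctions is $\exp(-\Omega(n^{1-\alpha/10}))$. By \eqref{eq:Q}, their expected number under $\QQ$ is at most $2N+o(1)$. This is a contradiction.
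\end{proof}

\section{Discussion}

We have located the transition for every regular bipartite graph of large degree, and for Cartesian powers we have shown that it breaks the symmetry between the sides globally. The global statement uses vertex-transitivity. We have not proved it for every graph satisfying the isoperimetric conditions of \cite{GKSW}.

The restriction $\lam\le1$ covers the uniform measure. Our proofs depend on it through Lemmas~\ref{lem:kappa} and~\ref{lem:poly}, and we do not show that there is a single threshold for $\lam>1$. We also do not identify the two densities when $c>c_*$. The natural guess is that $(m^+,m^-)$ is the only asymmetric solution, up to exchanging the sides.

Finally, Theorem~\ref{thm:main} applies to even tori of any side length, but it does not give long-range order on the infinite lattice. In two dimensions, percolating the vertices destroys the phase transition altogether \cite{ACHP}. This suggests the following question about high dimensions.

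\begin{question}
Let $0<\lam\le1$ and $c>c_*(\lam)$. For all large $d$, does the hard-core model on $\mathbb Z^d$, percolated with edge probability $c/(2d)$, almost surely have more than one Gibbs measure?
\end{question}

\end{document}
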